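\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Monomial models for DM modules]{Monomial models for Dahmen-Micchelli modules\\
and Stanley's $h$-vector conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley's conjecture on matroid $h$-vectors predicts that every dual Dahmen-Micchelli module has the Hilbert series of a level monomial algebra. We prove this for every matroid, provided that its elements are repeated with multiplicities that decrease fast enough. Hence every matroid has a series extension, and every graph has a subdivision, satisfying Stanley's conjecture and Chari's stronger version of it. Our models are built by deletion and contraction. We also prove that this method cannot settle the conjecture: it fails for an explicit matroid of rank three, on an open cone of multiplicities.
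\end{abstract}

\section{Introduction}

The polynomial pieces of the multivariate spline of a list of vectors $X$ generate the \emph{Dahmen-Micchelli module} $D(X)$ (\emph{DM module} for short). Its dual $D^*(X)$ is a quotient of a polynomial ring, with one relation for every cocircuit of $X$. Cavazzani and Moci \cite{CM} studied these modules and their discrete analogues. They placed them in a larger family $D_{\mathcal T}(X)$, $D^*_{\mathcal T}(X)$, indexed by upper sets $\mathcal T$ of sublists, and looked for spaces that realize them geometrically.

The simplest members of this family arise when the list consists of copies of the coordinate vectors. Then $D^*_{\mathcal T}$ is a \emph{monomial} algebra, and it is described by an order ideal of $\N^d$. One can ask whether every $D^*(X)$ is realized, at the level of Hilbert series, by an order ideal whose maximal elements all have the same degree. We call such an order ideal a \emph{monomial model} of $X$.

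This question is older than DM modules. The Hilbert series of $D^*(X)$ is the $h$-polynomial of the dual matroid of $X$. Thus the existence of a monomial model is the conjecture, made by Stanley in 1977 \cite{St}, that the $h$-vector of a matroid is a \emph{pure O-sequence}. Chari \cite{Ch} conjectured moreover that the order ideal can be chosen \emph{M-shellable}.

Stanley's conjecture is known for cographic \cite{Me}, lattice path \cite{Sc}, cotransversal \cite{Oh1} and paving \cite{MNRV} matroids. It is also known in corank two \cite{DKK}, in rank at most four \cite{DKK,HSZ,KS}, for truncations and for Cohen-Macaulay type at most five \cite{CKV}. It holds for matroids with a cycle system, which are all regular \cite{DHMOX}. We refer to \cite{Oh2} for recent progress. Each of these results restricts the structure of the matroid.

Here we allow an arbitrary matroid, and we vary instead the \emph{multiplicities} of its elements, as is customary in the theory of splines. Let $X(m)$ be obtained from $X$ by taking $m_i$ copies of the $i$-th element. In the dual matroid this is a series extension; for a graph, it is a subdivision of the edges. Multiplicities of this kind were used in \cite{CKV}, also in the search for a counterexample. We prove the following.

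\begin{itemize}
\item[a)] For every matroid $X$ on $\{1,\dots,N\}$, if $m_i\geq m_{i+1}+\dots+m_N$ for all $i\geq2$, then $X(m)$ has an M-shellable monomial model (Theorem \ref{main}).
\item[b)] For every matroid, the series extensions that satisfy the conjectures of Stanley and Chari have logarithmic density one (Corollary \ref{density}).
\end{itemize}

Both facts come from Theorem \ref{extension}, which lifts a model from a quotient of a matroid to the matroid itself.

Our models are \emph{recursive}: they can be sliced into a model of a contraction and a model of a deletion, which can be sliced in turn. We take this pattern from Merino's work on chip-firing \cite{Me}. It is the natural way to attack the conjecture by induction, so it matters how far it can go. We have:

\begin{itemize}
\item[c)] There is an explicit matroid $X$ of rank three such that $X(m)$ has no recursive model, for all $m$ in a nonempty open cone (Theorem \ref{obstruction}).
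\end{itemize}

Hence some hypothesis on $m$ is necessary for our method, whatever rule is used to choose the elements and the variables.

We do not prove or disprove Stanley's conjecture itself. In particular, we leave open whether the matroids in c) have a monomial model that is not recursive (see Conjecture \ref{conj}).

\tableofcontents

\section{Recalls on Combinatorics}

\subsection{First notations}

Let $X$ be a matroid of rank $d$ on a finite set $E$, for instance a list of vectors spanning a $d$-dimensional space. We write $X\setminus a$ for a deletion and $X/a$ for a contraction. The \emph{parallel class} of a non-loop $a$ is the set of non-loops in the closure of $a$.

We set $\N=\{0,1,2,\dots\}$, $[0,k)=\{0,\dots,k-1\}$ and $[k]=1+t+\dots+t^{k-1}$. Given a finite set $I$ of coordinates, we denote by $e_i$ the unit vectors of $\N^I$. The \emph{degree} $|v|$ of $v\in\N^I$ is the sum of its coordinates.

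Given positive integers $m=(m_a)_{a\in E}$, we denote by $X(m)$ the matroid in which every $a$ is replaced by $m_a$ parallel copies (by $m_a$ loops, if $a$ is a loop). These copies are said to \emph{lie over} $a$. We set $m(A)=\sum_{a\in A}m_a$. Minors of $X$ inherit the multiplicities.

\subsection{DM modules}

Let $X$ be a list spanning a vector space $V$ over a field. The \emph{dual DM module} is the graded algebra
\[
D^*(X)\doteq S[V]\Big/\Big(\prod_{a\in C}a \;:\; C\text{ is a cocircuit of }X\Big).
\]
It is the Stanley-Reisner ring of the dual matroid modulo a linear system of parameters. Its Hilbert series is
\[
h_X(t)\doteq t^{|E|-d}\,T_X(1,1/t),
\]
where $T_X$ is the Tutte polynomial (see \cite{DP,HR}). For an arbitrary matroid, the same formula gives the $h$-polynomial of the independence complex of the dual matroid \cite{Bj}.

We will only use the recursion that $h_X$ inherits from $T_X$. If $d=0$ then $h_X=1$. Deleting a loop does not change $h_X$. If $a$ is not a loop, then
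\begin{equation}\label{rec}
h_X=h_{X/a}+t\,h_{X\setminus a},
\end{equation}
where the last term is omitted when $a$ is a coloop. By induction, the degree of $h_X$ is the number of non-loops minus $d$.

Let $Q$ be the parallel class of $a$. Applying \eqref{rec} to the elements of $Q$ one at a time, we get
\begin{equation}\label{recQ}
h_X=\big[\,|Q|\,\big]\,h_{X/a}+t^{|Q|}\,h_{X\setminus Q},
\end{equation}
where the last term is omitted when $\rk(X\setminus Q)<d$.

\subsection{Monomial models}

An \emph{order ideal} is a nonempty finite subset $O\subset\N^I$ that contains, together with $v$, every $u\leq v$. It is \emph{pure} if all its maximal elements have the same degree.

\begin{definition}
A \emph{monomial model} of $X$ is a pure order ideal $O\subset\N^I$, with $|I|=d$, such that $\sum_{v\in O}t^{|v|}=h_X(t)$.
\end{definition}

The coefficient of $t$ in $h_X$ is at most $d$, so fixing the number of coordinates is no restriction. Therefore $X$ has a monomial model if and only if the dual matroid satisfies Stanley's conjecture.

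Following \cite{Ch}, an \emph{M-shelling} of a pure order ideal $O$ is an ordered partition of $O$ into intervals $\{v: u_k\leq v\leq c_k\}$ with two properties: every $c_k$ is maximal in $O$, and every initial union of these intervals is an order ideal.

For $O\subset \N^I$ and $i\in I$, we define the \emph{slice} and the \emph{shift}
\[
O^{0}\doteq\{v\in O: v_i=0\}\subset\N^{I\setminus i},\qquad
O^{+}\doteq\{v\in\N^I: v+e_i\in O\}.
\]

\begin{definition}\label{def-rec}
A monomial model $O$ of $X$ is \emph{recursive} if $d=0$, or if there are a non-loop $a$ and a coordinate $i$ such that:
\begin{itemize}
\item[i)] $O^0$ is a recursive monomial model of $X/a$;
\item[ii)] $O^+$ is a recursive monomial model of $X\setminus a$, unless $a$ is a coloop.
\end{itemize}
\end{definition}

This is what it means to realize Formula \eqref{rec} by order ideals at every step. The element and the coordinate may be chosen freely each time. For instance, the superstable configurations of a graph form a recursive model of its graphic matroid: one takes for $a$ an edge at the sink, and for $i$ its other end \cite{Me}.

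None of these notions changes when loops are added or deleted.

\subsection{An example}\label{example}

Let $X$ consist of four generic vectors in a three-dimensional space, and let $m=(4,2,1,1)$. Formula \eqref{recQ} gives
\[
h_{X(m)}=[4]\,(1+2t+2t^2)+t^4(1+t)=1+3t+5t^2+5t^3+5t^4+3t^5 .
\]
Contracting the first vector, we get the model
$O_1=\{0,1\}^2\cup\{(0,2)\}$. Deleting it, we get the model $O_2=\{(0,0,0),(0,0,1)\}$. Since $O_2\subset O_1\times\N$, we can place $O_2$ on top of the prism $O_1\times[0,4)$. The result is a model of $X(m)$, with maximal elements $(1,1,3)$, $(0,2,3)$ and $(0,0,5)$.

In general, the whole difficulty lies in the inclusion $O_2\subset O_1\times\N$.

\section{Extension of models}

In this section the ground set $E$ is totally ordered, and minors inherit the order.

\subsection{Layered models}

We first single out the order ideals that are obtained by repeating the construction of Section \ref{example}.

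\begin{definition}\label{def-layered}
Let $X$ have rank $d$, and let $|I|=d$. If $d=0$, the only \emph{layered model} of $(X,m)$ is the one-point set $\N^\emptyset$.

If $d>0$, let $a$ be the first non-loop of $X$, let $Q$ be its parallel class, and let $w=m(Q)$. A \emph{layered model} of $(X,m)$ in $\N^I$ is a set
\begin{equation}\label{stack}
O=\big(O_1\times[0,w)\big)\cup\big(O_2+we_z\big),
\end{equation}
where the factor $[0,w)$ refers to a coordinate $z\in I$, and:
\begin{itemize}
\item[i)] $O_1\subset\N^{I\setminus z}$ is a layered model of $(X/a,m)$;
\item[ii)] $O_2\subset\N^I$ is a layered model of $(X\setminus Q,m)$ if $\rk(X\setminus Q)=d$, and is empty otherwise;
\item[iii)] $O_2\subset O_1\times\N$.
\end{itemize}
\end{definition}

By induction, deleting loops of $X$ does not change its layered models.

\begin{lemma}\label{layered}
A layered model of $(X,m)$ is a monomial model of $X(m)$. It is M-shellable and recursive.
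\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $d=0$ being trivial. For $1\leq j\leq w$, let $X_j$ be obtained from $X(m)$ by keeping only $j$ of the $w$ elements lying over $Q$, and set
\[
O(j)=\big(O_1\times[0,j)\big)\cup\big(O_2+je_z\big).
\]
We prove the statement for $O(j)$ and $X_j$. The lemma is the case $j=w$.

By the inductive hypothesis, $O_1$ is an order ideal, and so is $O_2$ if it is nonempty. Let $v\in O_2+je_z$ and $u\leq v$. If $u_z\geq j$, then $u\in O_2+je_z$. If $u_z<j$, then $u\in O_1\times[0,j)$ by iii). Hence $O(j)$ is an order ideal. Its generating function is $h_{X_j}$, by \eqref{recQ}.

Let $n$ be the total multiplicity of the non-loops of $X$ outside $Q$. The maximal elements of $O_1$ have degree $n-d+1$, and those of $O_2$ have degree $n-d$. A maximal element of $O(j)$ is either $(c,j-1)$ with $c$ maximal in $O_1$, or $c+je_z$ with $c$ maximal in $O_2$. In both cases its degree is $n+j-d$. So $O(j)$ is a monomial model of $X_j$.

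Now list the intervals of an M-shelling of $O_1$, each multiplied by $[0,j)$. Then list the intervals of an M-shelling of $O_2$, each translated by $je_z$. All their top elements have degree $n+j-d$, so they are maximal in $O(j)$. The initial unions are order ideals by the argument above. This is an M-shelling of $O(j)$.

Finally, in the coordinate $z$ the slice of $O(j)$ is $O_1$. Its shift is $O(j-1)$ if $j>1$, and $O_2$ if $j=1$. Contracting an element of $X_j$ lying over $Q$ gives $(X/a)(m)$, up to loops. Deleting it gives a matroid isomorphic to $X_{j-1}$ if $j>1$, and $(X\setminus Q)(m)$ if $j=1$. Hence $O(j)$ is recursive, by induction on $j$.
\end{proof}

\subsection{Lifting from a quotient}

Let $Y$ and $Z$ be matroids on $E$. We say that $Y$ is an \emph{elementary quotient} of $Z$ if there is a matroid $\widehat Z$ on $E\sqcup\{p\}$, in which $p$ is neither a loop nor a coloop, such that
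\[
Z=\widehat Z\setminus p,\qquad Y=\widehat Z/p .
\]
Then $\rk Y=\rk Z-1$, and every loop of $Z$ is a loop of $Y$. For a list of vectors, the typical example is a projection along a line.

We will use the following remark twice. Let $Q$ be the parallel class of $a$ in $Z$, and suppose that $\rk(Z\setminus Q)=\rk Z$. Then
\begin{equation}\label{quot}
(Z/a)\setminus(Q\setminus a)\ \text{ is an elementary quotient of }\ Z\setminus Q .
\end{equation}
To see this, take $\widehat Z=Z\setminus(Q\setminus a)$ and $p=a$. Note that the first matroid in \eqref{quot} differs from $Z/a$ only by loops.

We say that $m$ is \emph{lacunary} on $E$ if
\[
m_a\geq\sum_{b>a}m_b\qquad\text{for every }a\in E.
\]
This condition passes to every subset of $E$.

\begin{theorem}\label{extension}
Let $m$ be lacunary on $E$. Let $Z$ be a matroid of rank $d$ on $E$, and let $Y$ be an elementary quotient of $Z$. Let $|I|=d$ and $z\in I$. Then for every layered model $P\subset\N^{I\setminus z}$ of $(Y,m)$ there is a layered model $O\subset\N^I$ of $(Z,m)$ such that
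\[
O\subset P\times\N .
\]
\end{theorem}

The model $P$ is prescribed in advance, and this is what makes the induction work.

\subsection{Proof of Theorem \ref{extension}}

We proceed by induction on $|E|$, for all ranks at once. Let $\widehat Z$ and $p$ be as above. Since $Z$ has an elementary quotient, $d\geq1$. Let $a$ be the first non-loop of $Z$, let $Q$ be its parallel class in $Z$, and let $w=m(Q)$.

The main step is to find a layered model $O_1\subset\N^{I\setminus z}$ of $(Z/a,m)$ such that
\begin{equation}\label{inside}
O_1\subset P .
\end{equation}

Suppose first that $a$ is a loop of $Y$. Then $a$ and $p$ are parallel in $\widehat Z$, so that $Z/a=Y\setminus a$. Hence we can take $O_1=P$.

Suppose now that $a$ is not a loop of $Y$; in particular $d\geq2$. The elements preceding $a$ are loops of $Z$, hence of $Y$. So $a$ is the first non-loop of $Y$ as well. By Definition \ref{def-layered}, there are a coordinate $y\in I\setminus z$ and a layered model $P_1\subset\N^{I\setminus\{y,z\}}$ of $(Y/a,m)$ such that
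\begin{equation}\label{firstlayer}
P_1\times[0,m_a)\subset P .
\end{equation}
Here the second factor refers to $y$, and we have used that the parallel class of $a$ in $Y$ has multiplicity at least $m_a$.

The set $\{a,p\}$ is independent in $\widehat Z$, and $p$ lies in the closure of $E$. Therefore $p$ is neither a loop nor a coloop of $\widehat Z/a$, and $Y/a$ is an elementary quotient of $Z/a$. We apply the inductive hypothesis to this pair, with $y$ in the role of $z$. It gives a layered model $O_1\subset\N^{I\setminus z}$ of $(Z/a,m)$ with
\[
O_1\subset P_1\times\N .
\]

All the non-loops of $Z/a$ come after $a$. By Lemma \ref{layered} and the lacunarity of $m$, every $v\in O_1$ satisfies
\[
v_y\leq|v|\leq\sum_{b>a}m_b-(d-1)\leq m_a-1 .
\]
Thus $O_1\subset P_1\times[0,m_a)$, and \eqref{inside} follows from \eqref{firstlayer}.

We can now complete the construction. If $\rk(Z\setminus Q)<d$, we set $O_2=\emptyset$. Otherwise we apply the inductive hypothesis to the pair \eqref{quot}, with $O_1$ in the role of $P$. It gives a layered model $O_2\subset\N^I$ of $(Z\setminus Q,m)$ with $O_2\subset O_1\times\N$.

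In both cases, Formula \eqref{stack} defines a layered model $O$ of $(Z,m)$. By \eqref{inside} we have
\[
O\subset O_1\times\N\subset P\times\N . \qquad\qed
\]

\section{Monomial realization of DM modules}

We are ready to prove facts a) and b).

\begin{theorem}\label{main}
Let $X$ be any matroid on $\{1,\dots,N\}$. Let $m_1,\dots,m_N$ be positive integers such that
\[
m_i\geq m_{i+1}+\dots+m_N\qquad\text{for }2\leq i\leq N.
\]
Then $X(m)$ has a monomial model that is M-shellable and recursive.

In particular, if $X$ is a list of vectors, then $D^*(X(m))$ has the Hilbert series of a level monomial algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{layered}, it suffices to show that $(X,m)$ has a layered model. We use induction on $d=\rk X$, the case $d=0$ being trivial. The hypothesis says that $m$ is lacunary once the first element is removed, and this property passes to minors.

Let $a$ be the first non-loop of $X$, and let $Q$ be its parallel class. By induction, $(X/a,m)$ has a layered model $O_1$. If $\rk(X\setminus Q)<d$, we set $O_2=\emptyset$. Otherwise we remove the loops that precede $a$. Then $m$ is lacunary on the ground set of $X\setminus Q$. By \eqref{quot} and Theorem \ref{extension}, there is a layered model $O_2\subset O_1\times\N$ of $(X\setminus Q,m)$. Formula \eqref{stack} gives the required model.

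For the last statement, consider the monomial algebra whose basis is given by $O$. Its socle is spanned by the maximal elements of $O$, so it is level.
\end{proof}

\begin{corollary}\label{series}
Every matroid with $N\geq2$ elements has a series extension with $2^{N-2}+1$ elements that satisfies the conjectures of Stanley and Chari. In particular, every graph has a subdivision whose graphic matroid satisfies them.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the dual matroid, with $m_1=m_N=1$ and $m_i=2^{N-1-i}$ for $2\leq i\leq N-1$. Duality exchanges parallel extensions and series extensions.
\end{proof}

On a logarithmic scale, the multiplicities covered by Theorem \ref{main} are the typical ones. Set $H_B=1+\frac12+\dots+\frac1B$.

\begin{corollary}\label{density}
Let $M$ be any matroid with $N$ elements. Choose integers $m_1,\dots,m_N\in\{1,\dots,B\}$ independently, each being equal to $j$ with probability $1/(jH_B)$. Replace the $i$-th element of $M$ by $m_i$ elements in series. Then the resulting matroid satisfies the conjectures of Stanley and Chari with probability at least
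\[
1-\frac{3}{H_B}\binom N2 ,
\]
which tends to $1$ as $B\to\infty$.
\end{corollary}

\begin{proof}
For every $j\geq1$, the integers $i$ with $j/2<i<2j$ number at most $3j/2$, and each satisfies $1/i<2/j$. So two given multiplicities have ratio strictly between $1/2$ and $2$ with probability at most $3/H_B$.

If this happens for no pair, we order the elements by decreasing multiplicity. Then each multiplicity is at least twice the next one. Hence $m$ is lacunary, and Theorem \ref{main} applies to the dual of $M$.
\end{proof}

\begin{remark}
The choices made in the proof of Theorem \ref{extension} depend on the ordered matroid, but not on the values of $m$. So a single combinatorial construction serves for all lacunary multiplicities. It can also be iterated: given any chain of matroids, each an elementary quotient of the next, it produces models of all of them, each projecting into the previous one.
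\end{remark}

\section{The case of arbitrary multiplicities}

One may hope to remove the hypothesis of Theorem \ref{main} by choosing the elements and the coordinates more cleverly. In this section we show that this is impossible.

The reason is the following. In rank three, the slices of a recursive model are staircases in the plane. The steps of such a staircase record the multiplicities of the lines through a point. Two parallel slices are nested, and this forces two different points to see almost the same multiplicities. We will construct a configuration in which they never do.

\subsection{Weights on an affine plane}

Let $q=2^{13}=8192$. Let $X$ be the matroid of affine dependence on the plane $\F_q^2$. It has rank three, and it is the matroid of the list of vectors $(1,x_1,x_2)\in\F_q^3$. Every line has $q$ points, and every point lies on $q+1$ lines.

We choose a basis $\alpha_1,\dots,\alpha_{26}$ of $\F_q^2$ over $\F_2$, no two of whose elements are proportional over $\F_q$. This can be done one vector at a time. Indeed, at each step the $\F_2$-span of the previous vectors has at most $q^2/2$ elements, and their $\F_q$-multiples number at most $26q<q^2/2$.

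Let $\Tr:\F_q\to\F_2$ be the trace. For $x\in\F_q^2$ we define
\[
\varepsilon_k(x)\doteq(-1)^{\Tr(\alpha_k\cdot x)},\qquad
\mu(x)\doteq400+\sum_{k=1}^{26}k\,\varepsilon_k(x).
\]
Since $1+\dots+26=351$, we have $49\leq\mu(x)\leq751$. For a line $L$, we write $\mu(L)=\sum_{x\in L}\mu(x)$.

\begin{lemma}\label{spectrum}
Every $\mu(L)$ is a multiple of $q$. A point $p$ is determined by the multiset of the numbers $\mu(L)$, where $L$ ranges over the lines through $p$.
\end{lemma}

\begin{proof}
Let $L$ be a line through $p$ with direction $u$. If $\alpha_k\cdot u=0$, then $\varepsilon_k$ is constant on $L$. Otherwise it takes each of its two values $q/2$ times on $L$.

By the choice of the $\alpha_k$, the equation $\alpha_k\cdot u=0$ holds for at most one $k$. Thus $\mu(L)=400q+kq\,\varepsilon_k(p)$ if it holds for $k$, and $\mu(L)=400q$ if it holds for no $k$. Moreover, every $k$ occurs for exactly one line through $p$.

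So the multiset determines all the signs $\varepsilon_k(p)$. These determine $p$, because the trace pairing is nondegenerate and the $\alpha_k$ form a basis.
\end{proof}

\begin{theorem}\label{obstruction}
Let $m$ be positive integer multiplicities on $\F_q^2$. Suppose that, for some real number $c>0$,
\[
|m_x-c\,\mu(x)|\leq c/10\qquad\text{for every }x\in\F_q^2 .
\]
Then $X(m)$ has no recursive monomial model. In particular, $X(\mu)$ has none.
\end{theorem}

\subsection{Proof of Theorem \ref{obstruction}}

Set $R=752c$, so that $m_x\leq R$ for all $x$. For every line $L$ we have
\begin{equation}\label{linebounds}
|m(L)-c\,\mu(L)|\leq cq/10,\qquad m(L)\geq48cq>8R .
\end{equation}

Suppose that $O\subset\N^3$ is a recursive model of $X(m)$. Set $O_0=O$ and $X_0=X(m)$. At the $j$-th step, Definition \ref{def-rec} provides an element $a_j$ of $X_{j-1}$ and a coordinate $i_j$, with the following properties. The slice $S_j$ of $O_{j-1}$ is a monomial model of $X_{j-1}/a_j$. The shift $O_j$ of $O_{j-1}$ is a recursive model of $X_j\doteq X_{j-1}\setminus a_j$.

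We stop at the first step at which the elements $a_1,a_2,\dots$ lie over four distinct points of the plane. Before that step, the deleted elements lie over at most three points, so there are at most $3R$ of them. In particular, none of the matroids that occur has a coloop, and the process does not end earlier.

There are only three coordinates. Hence there are two steps $j<l$ such that $i_j=i_l$, while $a_j$ and $a_l$ lie over distinct points $p$ and $p'$.

We claim that
\begin{equation}\label{nested}
S_l\subset S_j .
\end{equation}
Indeed, let $u_r=e_{i_1}+\dots+e_{i_r}$, so that $O_r=\{v\in\N^3: v+u_r\in O\}$. Since $u_{j-1}\leq u_{l-1}$ and $O$ is an order ideal, we have $O_{l-1}\subset O_{j-1}$. Taking slices in the common coordinate gives \eqref{nested}.

The matroid $X_{j-1}/a_j$ has rank two. It has one parallel class for each line $L$ through $p$, formed by the remaining elements that lie over $L\setminus p$. The size $\ell(L)$ of this class, and the total size $W$ of all the classes, satisfy
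\begin{equation}\label{sizes}
m(L)-4R\leq\ell(L)\leq m(L),\qquad m(\F_q^2)-4R\leq W\leq m(\F_q^2).
\end{equation}
The same bounds hold for the corresponding numbers $\ell'(L')$ and $W'$ of the matroid $X_{l-1}/a_l$. By \eqref{linebounds}, every class has more than $4R$ elements.

We now apply Lemma \ref{ranktwo} of the Appendix. There is an ordering $L_1,\dots,L_{q+1}$ of the lines through $p$ such that the maximal elements of $S_j$ are
\[
(\sigma_r-1,\;W-\sigma_r-1),\qquad \sigma_r=\ell(L_1)+\dots+\ell(L_r),\qquad 1\leq r\leq q .
\]
Likewise, there is an ordering $L'_1,\dots,L'_{q+1}$ of the lines through $p'$ such that the maximal elements of $S_l$ are $(\tau_r-1,W'-\tau_r-1)$, with $\tau_r=\ell'(L'_1)+\dots+\ell'(L'_r)$.

By \eqref{nested}, for every $r\in\{1,\dots,q\}$ there is $f(r)\in\{1,\dots,q\}$ such that $\tau_r\leq\sigma_{f(r)}$ and $W'-\tau_r\leq W-\sigma_{f(r)}$. That is,
\[
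0\leq\sigma_{f(r)}-\tau_r\leq W-W'\leq4R .
\]
Consecutive $\tau_r$ differ by more than $4R$, so $f$ is strictly increasing. Hence $f$ is the identity.

The inequalities $0\leq\sigma_r-\tau_r\leq4R$ also hold for $r=0$ and for $r=q+1$, where the difference is $0$ and $W-W'$ respectively. Taking consecutive differences, we get
\[
|\ell(L_r)-\ell'(L'_r)|\leq4R\qquad\text{for }1\leq r\leq q+1.
\]
By \eqref{sizes}, this gives $|m(L_r)-m(L'_r)|\leq8R$. Then \eqref{linebounds} gives
\[
|\mu(L_r)-\mu(L'_r)|\leq8\cdot752+\frac q5=7654.4<q .
\]
Both numbers are multiples of $q$, so $\mu(L_r)=\mu(L'_r)$ for every $r$. By Lemma \ref{spectrum} we conclude that $p=p'$, a contradiction. \qed

\begin{remark}
Theorems \ref{main} and \ref{obstruction} both apply to the plane $X$. The multiplicities for which $X(m)$ has a recursive model have logarithmic density one. Those for which it has none include all the integer points of a nonempty open cone.
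\end{remark}

In three variables, a model of $X(m)$ is determined by its maximal elements. Their number is $T_X(1,0)$, which does not depend on $m$. For large generic $m$, matching the Hilbert series therefore imposes many linear conditions on a fixed number of points. In our models these conditions hold because of Formula \eqref{rec}, and Theorem \ref{obstruction} rules out this mechanism. This is only a heuristic, but it leads us to the following statement, which we have not proved.

\begin{conjecture}\label{conj}
For some $m$ as in Theorem \ref{obstruction}, the matroid $X(m)$ has no monomial model at all. In particular, Stanley's conjecture fails in corank three.
\end{conjecture}

\section{Appendix: Further recalls on rank two}

The existence of models in rank two is due to \cite{DKK}. We need to know all of them, so we include the short argument.

\begin{lemma}\label{ranktwo}
Let $Y$ be a matroid of rank two, whose parallel classes have sizes $\ell_1,\dots,\ell_s$, and let $W=\ell_1+\dots+\ell_s$. Let $S$ be a monomial model of $Y$. Then, after reordering the classes, the maximal elements of $S$ are
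\[
(\sigma_r-1,\;W-\sigma_r-1),\qquad\sigma_r=\ell_1+\dots+\ell_r,\qquad1\leq r\leq s-1 .
\]
\end{lemma}

\begin{proof}
Formula \eqref{recQ} and induction on $s\geq2$ give
\begin{equation}\label{num1}
(1-t)^2h_Y(t)=1-\sum_{r=1}^{s}t^{W-\ell_r}+(s-1)\,t^W .
\end{equation}

The order ideal $S$ is pure of degree $W-2$. So its maximal elements can be written as $(\sigma_r-1,W-\sigma_r-1)$ for $1\leq r\leq k-1$, where
\[
0=\sigma_0<\sigma_1<\dots<\sigma_k=W .
\]
Set $g_r=\sigma_r-\sigma_{r-1}$. The set $S$ is the disjoint union of the rectangles
\[
\{\sigma_{r-1},\dots,\sigma_r-1\}\times[0,W-\sigma_r),\qquad1\leq r\leq k-1 .
\]
Therefore
\begin{equation}\label{num2}
(1-t)^2\sum_{v\in S}t^{|v|}
=\sum_{r=1}^{k-1}(t^{\sigma_{r-1}}-t^{\sigma_r})(1-t^{W-\sigma_r})
=1-\sum_{r=1}^{k}t^{W-g_r}+(k-1)\,t^W .
\end{equation}

All the exponents $W-\ell_r$ and $W-g_r$ lie strictly between $0$ and $W$. Comparing \eqref{num1} with \eqref{num2}, we see that $k=s$ and that the $g_r$ are a permutation of the $\ell_r$.
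\end{proof}

\end{document}
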